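# Continuity of the final size for *SIR* epidemics with higher-order transmission on random hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an *SIR* epidemic on a random hypergraph with given degrees. Each group infects its susceptible members at a rate which is an arbitrary nondecreasing function of its number of infectives. Approximations and simulations of such models display an "explosive" growth of the final size, and we determine whether it is a discontinuity of the large population limit. We first establish this limit, for any distribution of finite infectious periods. If a positive fraction of the population is initially infected, the final size is jointly continuous in all parameters, for every degree distribution with finite mean. If the degrees have a moment of order greater than two, continuity extends to a vanishing initial fraction, including at the epidemic threshold. Some moment condition is necessary for this last statement: we give an example with degree exponent 5/2 in which the final size jumps.

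## 1 Introduction

Contagion often takes place in groups, and exposure to several infectives at once may be much more effective than the same exposures taken separately. Higher-order models describe this effect by letting the infection rate within a group depend nonlinearly on its number of infectives [8, 18]. Interest in them comes largely from the simplicial *SIS* model of Iacopini *et al.* [9], whose mean-field equations have a discontinuous transition and a critical mass of initial infectives. These features have been established for multi-group differential equations [5].

Similar behaviour has been reported for *SIR* dynamics. Malizia *et al.* [14] find explosive growth of the final size in a group-based compartmental approximation and in simulations, and the review [15] counts *SIR* models among those in which discontinuous thresholds recur. A true jump is plausible. Without recovery, these models are versions of bootstrap percolation, whose final size does jump on random graphs [3]. Jumps also occur for *SIR* epidemics with rewiring [1]. On the other hand, explosive percolation turned out to be continuous, despite convincing simulations [16]. To our knowledge, the order of the transition has not been determined for the stochastic higher-order *SIR* model.

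Large population limits are well understood when each infective transmits independently of the others. They are available for the configuration graph [4, 6, 10], for random intersection graphs [2], and for households and workplaces with general infectious periods [13]. In these models, the final outcome is a percolation cluster and does not depend on the timing of infections. This fails under higher-order transmission. Infecting someone earlier may destroy an overlap between two infectious periods, so that the outcome is neither independent of time nor pathwise monotone in the initial infectives.

In this paper, we prove a law of large numbers for the final size and show that the limit is continuous, however strong the reinforcement and however long the infectious periods. For a positive initial fraction of infectives this requires only a finite mean degree, so there is no critical mass, even on scale-free hypergraphs. For a vanishing initial fraction it requires slightly more than a finite variance, and we show that it can fail for heavier tails.

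The reason is that two independent chains of infection reinforce each other only if they reach a group at the same time, whereas they compete for susceptibles whenever they reach it. A jump would require a long period of low prevalence followed by a new wave, and during such a period competition prevails.

Several tools come from earlier work. We reveal the network as the epidemic spreads [6, 10]. As in [2, 13], the infectious period of an individual is recorded in each of its groups, and the identification of the limit adapts the martingale argument of Kubasch [13]. The limit is a message-passing equation in the sense of [12]. We also use Sellke's thresholds [17] and, following Diekmann [7], describe vanishing initial fractions by a solution defined on the whole time axis.

Section 2 defines the model, Section 3 states the results, and Section 4 contains the proofs. The example with a jump is treated in the Appendix.

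We use the following notation. Inequalities between vectors or matrices hold entrywise, $|\cdot|$ is the $\ell^1$ norm, and $\rho(M)$ is the spectral radius of $M$. For a signed measure $q$ on $\mathbb R$, possibly vector-valued, $\|q\|_t$ is its total variation on $(-\infty,t]$. Positive constants $c,C$ may change from line to line.

## 2 Presentation of the model

### 2.1 Population structure and transmission

Fix finitely many group types $g$, with sizes $m_g\ge2$. A *parameter* is a triple $\vartheta=(\lambda,\nu,\pi)$, where:

- $\lambda_g:\{0,\dots,m_g-1\}\to\mathbb R_+$ is nondecreasing, with $\lambda_g(0)=0<\lambda_g(m_g-1)$;
- $\nu$ is a probability distribution on $(0,\infty)$;
- $\pi$ is the law of a vector $D=(D_g)$ of nonnegative integers, with $0<\mu_g:=\mathbb E[D_g]<\infty$.

We write $\vartheta_n\to\vartheta$ if the rates converge, $\nu_n\to\nu$ weakly, and $\pi_n\to\pi$ weakly together with first moments.

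In a population of size $n$, individual $v$ has $d_{v,g}$ *stubs* of type $g$. The vectors $d_v$ have empirical law $\pi_n$, with means $\mu^n_g$ such that $m_g$ divides $n\mu_g^n$. There are $n\mu_g^n/m_g$ groups of type $g$, each with $m_g$ *slots*. For each type independently, stubs are matched to slots uniformly at random.

At time $0$, some individuals, called *seeds*, are infected. They are chosen independently of the matching. Each infected individual is infectious for an independent period of law $\nu$, and is immune afterwards. A susceptible is infected through each slot it occupies at rate $\lambda_g(i)$, where $g$ is the type of the group and $i$ is the number of its slots held by infectives.

For instance, simplicial contagion corresponds to edges with $\lambda(1)=\beta$ and triangles with $\lambda(1)=\beta$, $\lambda(2)=2\beta+\beta_\Delta$. Purely higher-order groups have $\lambda(1)=0$. We denote by $S^n(t)$ the number of susceptibles at time $t$, and by $Z_n=n-S^n(\infty)$ the final size.

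### 2.2 The epidemic at the level of groups

We match the stubs of an individual only when it is infected. Unmatched stubs and slots are called *free*. For type $g$, both are $\ell_g(t)$ in number.

An *import* matches a stub of an infective to a uniformly chosen free slot of its type, and records the owner's infectious period in that slot. At time $0$, all stubs of the seeds are imported. Afterwards, each free slot fires at rate $\lambda_g(i)$, an event called a *transmission*. The slot is then matched to a uniformly chosen free stub of type $g$. The owner of this stub becomes infected and draws its infectious period, which is recorded in the slot, and its other stubs are imported.

Firing rates do not depend on who occupies the free slots, so this process has the law of the original one. Define

$$1-x^n_g(t)=\prod_{\text{transmissions}}\Big(1-\frac1{\ell_g}\Big),\qquad 1-y^n_g(t)=\prod_{\text{imports}}\Big(1-\frac1{\ell_g}\Big),$$

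where the products run over steps of type $g$ in $[0,t]$, and $\ell_g$ is evaluated just before each step. Together they telescope:

$$\ell_g(t)=n\mu^n_g\,(1-x^n_g(t))(1-y^n_g(t)).\tag{1}$$

## 3 Main results

The limit is described through a *test group* of type $g$, with slots $0,\dots,m_g-1$. Each slot $j\ge1$ has an independent import time $T_j\in(-\infty,\infty]$ with distribution function $y$. It is infected at time $T_j$, unless it has already been infected within the group. Let $i(t)$ be the number of infectives. Slot $0$ never becomes infectious, but it is *hit* at rate $\lambda_g(i(t))$. Set

$$\Gamma_g(y)(t)=\mathbb P(\text{slot }0\text{ is hit by time }t).$$

Let $G(\theta)=\mathbb E\prod_g\theta_g^{D_g}$, and denote its partial derivatives by $G_g$, $G_{gh}$, and so on. For $\varepsilon\in[0,1)$, consider the system

$$x_g=\Gamma_g(y_g),\qquad y_g(t)=1-\frac{1-\varepsilon}{\mu_g}\,G_g(1-x(t)).\tag{2}$$

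If $\varepsilon>0$, the second equation is imposed for $t\ge0$, and $x=y=0$ for $t<0$. If $\varepsilon=0$, it is imposed on $\mathbb R$, with $x(-\infty)=0$. The associated final size is

$$z(\vartheta,\varepsilon)=1-(1-\varepsilon)\,G(1-x(\infty)).$$

### 3.1 Large population approximation

**Theorem 3.1.** *Let $\vartheta_n\to\vartheta$, and let each individual be a seed independently with probability $\varepsilon_n\to\varepsilon\in(0,1)$. Then (2) has a unique solution, and*

$$\sup_{t\ge0}\big|S^n(t)/n-(1-\varepsilon)G(1-x(t))\big|\to0$$

*in probability. In particular, $Z_n/n\to z(\vartheta,\varepsilon)$ in probability.*

For vanishing initial fractions, we need a further condition on the sequence $\vartheta_n\to\vartheta$.

**Assumption 3.2.** *For some $\kappa\in(0,1]$, the moments of order $2+\kappa$ of $\pi_n$ are bounded. Under $\pi$, we have $\mathbb E[D_gD_h]>0$ for all $g\ne h$.*

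Consider an isolated group of type $g$ with $s\ge2$ susceptibles and no infective, and infect one of them. Let $p_g(s)$ be the probability that a given other one is eventually infected. Put $f_g(s)=(s-1)p_g(s)$, with $f_g(0)=f_g(1)=0$, and

$$M^0_{gh}=f_g(m_g)\,G_{gh}(1)/\mu_g,\qquad R_0=\rho(M^0).$$

**Theorem 3.3.** *Let $\vartheta_n\to\vartheta$ satisfy Assumption 3.2, with $R_0>1$.*

1. *For $\varepsilon=0$, system (2) has a nonzero solution, unique up to translation in time. It defines $z(\vartheta,0)>0$.*
2. *Suppose there are $o_{\mathbb P}(n)$ seeds, for instance one. For each $\eta>0$ there is $K$ such that, for large $n$ and with probability at least $1-\eta$, either at most $K$ transmissions occur or $|Z_n/n-z(\vartheta,0)|\le\eta$.*
3. *If seeds are chosen independently with probability $\varepsilon_n\to0$, and $n\varepsilon_n\to\infty$, then $Z_n/n\to z(\vartheta,0)$ in probability.*

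When $R_0\le1$, we set $z(\vartheta,0)=0$.

### 3.2 Order of the transition

Our main result is the following.

**Theorem 3.4.** *Let $\vartheta_j\to\vartheta$ and $\varepsilon_j\to\varepsilon$ in $[0,1)$. If $\varepsilon=0$, suppose that Assumption 3.2 holds. Then*

$$z(\vartheta_j,\varepsilon_j)\to z(\vartheta,\varepsilon).$$

Theorems 3.1 and 3.3 allow the parameters to vary with $n$. In their settings, a jump therefore cannot be hidden in a window of parameters which shrinks as the population grows.

The moment condition cannot simply be removed at $\varepsilon=0$.

**Proposition 3.5.** *Take a single type with $m=3$, $\lambda(1)=0$ and $\lambda(2)=\beta$, and let $\nu$ be exponential with mean one. Let $D\ge1$ satisfy $G'(\theta)/G'(1)=\exp(-3\sqrt{1-\theta})$, so that $\mathbb P(D=d)\sim Cd^{-5/2}$. Then*

$$\lim_{\varepsilon\downarrow0}z=0\quad\text{for }\beta<\tfrac98,\qquad\liminf_{\varepsilon\downarrow0}z\ge180^{-2}\quad\text{for }\tfrac98<\beta\le\tfrac54 .$$

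## 4 Proofs

The central tool is Proposition 4.3, a balance equation for the transmissions that are still pending in a group. Its lower bound shows that every epidemic ends in a strictly subcritical population. Its upper bound controls the epidemic threshold.

### 4.1 Preliminary study of a single group

We omit the type where possible. Let $\bar\lambda$ be an upper bound on the rates, and let $\Sigma$ be a sum of $m$ independent infectious periods.

**Lemma 4.1.** *Let $x=\Gamma(y)$ and $\tilde x=\Gamma(\tilde y)$. Then $x$ is Lipschitz, $x\le1-\mathbb E e^{-\bar\lambda\Sigma}<1$, and almost everywhere*

$$0\le x'(t)\le Cy(t),\qquad|x'(t)-\tilde x'(t)|\le C\|dy-d\tilde y\|_t .$$

*Moreover, $p(s)$ is continuous in $(\lambda,\nu)$.*

*Proof.* We have $x'(t)=\mathbb E[\lambda(i(t));\text{ no hit by time }t]$. This is the expectation of a bounded function of the imports up to time $t$, which vanishes if there are none. The group contains infectives for a total time of at most $\Sigma$. The bounds follow.

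For the last claim, couple the periods so that they converge almost surely, and generate transmissions by thinning common Poisson processes. Only finitely many Poisson points matter. Almost surely, none falls at a recovery time or at a thinning threshold of the limiting system, so the outcomes eventually coincide. ∎

Although the epidemic is not monotone, the following comparison holds within a group.

**Lemma 4.2.** *The function $p$ is nondecreasing. If the group defining $p(s)$ initially contains further infectives, with arbitrary remaining periods, the given susceptible is infected with probability at least $p(s)$.*

*Proof.* Give each susceptible $j$ an independent standard exponential threshold $Q_j$, and set $Q_j=0$ for initial infectives. Member $j$ is infected when $A(t)=\int_0^t\lambda(i(u))\,du$ reaches $Q_j$, and is then infectious for a time $L_j$. Leave out the given susceptible. Its infection probability is $1-\mathbb E e^{-A(\infty)}$, so it suffices to show that adding members cannot decrease $A(\infty)$.

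Once $\lambda(i)$ vanishes it remains zero, so $A$ increases strictly until it stops. Let $\tau(q)$ be the first time at which $A=q$. At that time the number of infectives is

$$I(q)=\#\{j:\ Q_j\le q,\ \tau(q)-\tau(Q_j)<L_j\},$$

and $d\tau/dq=1/\lambda(I(q))$. Mark the enlarged group with a tilde.

If $\tilde A(\infty)<A(\infty)$, then $\tilde I<I$ at level $\tilde A(\infty)$. Both are right-continuous step functions, so there is a first level $q_*$ at which $\tilde I<I$. Below $q_*$, the increments of $\tilde\tau$ are at most those of $\tau$. Every member counted in $I(q_*)$ is therefore counted in $\tilde I(q_*)$, a contradiction. ∎

Now let $(x,y)$ solve (2). Let $\hat x_g(t)$ be the probability that slot $0$ is ever hit when all imports after time $t$ are cancelled. The *pending risk* is $w_g=\hat x_g-x_g\ge0$.

In the test group with $T_1=\infty$, let $s(t)$ be the number of slots not yet infected, slot $0$ included. Let $E_t$ be the event that, by time $t$, slot $0$ has not been hit and slot $1$ has not been infected. Put

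$$k_g(t)=(m_g-1)\,\mathbb E[p_g(s(t));E_t],\qquad M_{gh}(t)=k_g(t)\,\frac{1-\varepsilon}{\mu_g}\,G_{gh}(1-x(t)).$$

By Lemma 4.2, $k_g$ and $M$ are nonincreasing in $t$, and

$$(1-y_g(t))^{m_g-2}f_g(m_g)\le k_g(t)\le f_g(m_g)\,\mathbb P(E_t).\tag{3}$$

Finally, set

$$a_g(t)=\int_{(-\infty,t]}\mathbb P(\Sigma\ge t-u)\,dy_g(u).$$

A group with an infective at time $t$ has received an import during $[t-\Sigma,t]$. Hence $w_g(t)\le\mathbb P(i(t)>0)\le m_ga_g(t)$, which tends to zero as $t\to\infty$.

**Proposition 4.3.** *The function $w$ is absolutely continuous on $[0,\infty)$, or on $\mathbb R$ if $\varepsilon=0$, and*

$$w'=(M-I)x'+e,\qquad\text{where}\quad|e_g|\le Ca_gy_g'\quad\text{and}\quad e_g\ge-Cw_gy_g'.\tag{4}$$

*Proof.* Restore the cancelled imports in chronological order. On the stated range $y$ is absolutely continuous, so there are no ties. By symmetry between the slots,

$$\hat x'(t)=(m-1)\,y'(t)\,\mathbb E[\Delta_t].$$

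Here $\Delta_t$ is the change in the conditional probability that slot $0$ is ever hit when $T_1=\infty$ is replaced by $T_1=t$, given the history up to $t$ and with later imports cancelled.

Outside $E_t$ we have $\Delta_t=0$. On $E_t\cap\{i(t)=0\}$ we have $\Delta_t=p(s(t))$. Since $k_gy_g'=(Mx')_g$, this gives the first bound.

On all of $E_t$, Lemma 4.2 shows that $\Delta_t$ is at least $p(s(t))$ minus the conditional probability of a later hit when $T_1=\infty$. The expectation on $E_t$ of this last probability is at most $w(t)/\mathbb P(T_1>t)$. By Lemma 4.1 and (2), $1-y$ is bounded away from zero, which gives the second bound. ∎

### 4.2 Proof of Theorem 3.1

#### 4.2.1 Uniqueness and final state of the solution

**Proposition 4.4.** *For $\varepsilon>0$, system (2) has at most one solution.*

*Proof.* Let $(x,y)$ and $(\tilde x,\tilde y)$ be solutions. Fix $T$ and put $V(t)=\|dy-d\tilde y\|_t$. With positive probability, all slots $j\ge1$ of a test group are imported at time $0$. Hence $x_g(t),\tilde x_g(t)\ge ct$ on $[0,T]$, and we may assume $cT\le1/2$.

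Lemma 4.1 gives $|x'-\tilde x'|\le CV$ and $|x(t)-\tilde x(t)|\le CtV(t)$. Differentiating the second equation in (2), we obtain

$$V(t)\le C\int_0^t\mathbb E\big[(|D|^2+u|D|^3)e^{-cu|D|}\big]\,V(u)\,du .$$

The expectation has integral at most $C\,\mathbb E|D|$, so $V=0$ by Gronwall's lemma. ∎

**Proposition 4.5.** *If $x$ solves (2) and none of its coordinates is identically zero, then $\rho(M(\infty))<1$.*

*Proof.* Otherwise there is a nonzero row vector $u\ge0$ with $uM(t)\ge uM(\infty)\ge u$. By (4),

$$(uw)'\ge-C\,|y'|\,uw .$$

As $y$ has bounded variation, $uw(t)\ge c\,uw(t_0)$ for $t\ge t_0$. Choose $g$ with $u_g>0$. Since $x_g$ is not constant, there is a time $t_0$ at which, with positive probability, slot $0$ has not been hit and $\lambda_g(i(t_0))>0$. Then $w_g(t_0)>0$, which contradicts $w(t)\to0$. ∎

#### 4.2.2 Tightness and identification of the limit

Let $\sigma_n(\delta)$ be the first time at which at least $\delta n$ individuals have been infected. With Theorem 3.3 in mind, we treat two settings together.

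- **(I)** The setting of Theorem 3.1, with $\sigma_n=0$.
- **(II)** There are $o_{\mathbb P}(n)$ seeds, $\varepsilon=0$, and $\sigma_n=\sigma_n(\delta)$ for a small $\delta$. Statements are understood on $\{\sigma_n<\infty\}$.

The degrees are uniformly integrable. Thus $\max_v|d_v|=o(n)$ and $\sum_v|d_v|^2=o(n^2)$. In setting (II), the proportion of slots filled at time $\sigma_n$ is asymptotically at most some $\omega(\delta)$, where $\omega(\delta)\to0$ as $\delta\to0$. By (1), the same bound applies to $x_g^n(\sigma_n)$ and $y_g^n(\sigma_n)$.

**Proposition 4.6.** *Fix $T$. The processes $(x^n,y^n)(\sigma_n+\cdot)$ are tight on $[0,T]$, with continuous limits. Uniformly on $[0,\sigma_n+T]$,*

$$\frac{S^n}{n}=(1-\varepsilon)G(1-x^n)+o_{\mathbb P}(1),\qquad 1-y^n_g=\frac{1-\varepsilon}{\mu_g}G_g(1-x^n)+o_{\mathbb P}(1).\tag{5}$$

*In any joint subsequential limit, the empirical law of the histories of type $g$ groups is the law of a single group whose $m_g$ slots have independent import times with distribution function $y_g$. In setting (II), this concerns the groups with no filled slot at $\sigma_n$, with import times conditioned to come later.*

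*Proof.* **Step 1: individuals.** Stop the process when some $\ell_g$ falls below $cn$. Let $S_d$ be the number of susceptibles of degree $d$. A transmission of type $g$ removes one of them with probability $d_gS_d/\ell_g$. Therefore $S_d$, divided by the product over past transmissions of $1-d_g/\ell_g$, is a martingale with at most $n$ jumps of bounded size. It follows that, uniformly in time,

$$S_d/n=(1-\varepsilon)\,\pi(d)\prod_g(1-x_g^n)^{d_g}+o_{\mathbb P}(1).$$

Sum over $d$ with weights $1$ and $d_g$, using uniform integrability. Together with (1), this yields (5).

Up to a martingale of variance $O(1/n)$, the process $x^n_g$ increases at speed at most $\bar\lambda(1-x^n_g)$. This gives tightness, and keeps $1-x_g^n$ bounded below until $\sigma_n+T$. By (1) and (5), if $c$ is small then with high probability the process is not stopped before that time.

**Step 2: groups.** Fix a type and measure time from $\sigma_n$. The history of a group is the list $h=((t_1,L_1),\dots,(t_k,L_k))$, $k\le m$, of filling times in $[0,T]$ and recorded periods, together with the number $j_0$ of entries due to seeds. Let $h^j$ denote its first $j$ entries, and let $i_h(t)$ be its number of infectives at time $t$.

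The empirical laws $\zeta^n$ of the histories are tight, because $(\nu_n)$ is. In setting (I), a second moment computation shows that the initial entries are asymptotically binomial in number, with parameters $(m,\varepsilon)$ and independent periods.

Put $b=-\log(1-y)$, $t_0=0$ and $t_{k+1}=T$. For a bounded continuous function $\chi$ of the history, define

$$\Psi(h,b)=\sum_{j=j_0+1}^{k}\chi(h^j)-\sum_{j=j_0}^{k}(m-j)\int_{t_j}^{t_{j+1}}\!\!\int\chi\big(h^j,(t,L)\big)\,\nu(dL)\,\big[\lambda(i_h(t))\,dt+db(t)\big].$$

Sum this over the groups, using $b^n$ and the parameters $\vartheta_n$. The $dt$ terms compensate the transmissions.

For the imports, condition on the degree $d$ of a new infective, but not on its period or on the slots it receives. Each import chooses a group with probability proportional to its number of free slots. The expected contribution of these imports thus equals the $db^n$ term, up to $O(|d|^2/n)$. They share one period, but their total contribution is $O(|d|)$.

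The sum is therefore a martingale of variance $O(\sum_v|d_v|^2)=o(n^2)$, plus an error $O(\sum_v|d_v|^2/n)=o(n)$. The functional $\Psi$ is bounded, and jointly continuous in $(h,b,\lambda,\nu)$ at continuous $b$. Any limit $(\zeta,b)$ consequently satisfies $\int\Psi(h,b)\,\zeta(dh)=0$ almost surely, simultaneously for a countable determining family of functions $\chi$.

Take $\chi$ supported on lists of length $j+1$, and disintegrate with respect to $h^j$. We find that under $\zeta$, given $h^j$, the next entry has hazard $(m-j)[\lambda(i_h)\,dt+db]$ and an independent period of law $\nu$. By induction on $j$, this identifies $\zeta$ as claimed. ∎

In the limiting group, a slot is free exactly when it has been neither imported nor hit. Apply this to one slot and to a pair of slots. If $s_\gamma$ is the number of free slots of group $\gamma$, we obtain

$$\frac{\ell_g}{n\mu_g}\to(1-y_g)\big(1-\Gamma_g(y_g)\big),\qquad\frac1{n\mu_g}\sum_{\gamma\text{ of type }g}s_\gamma f_g(s_\gamma)\to(1-y_g)^2k_g.\tag{6}$$

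Moreover, the proportion of type $g$ groups with an infective is asymptotically at most $m_ga_g$. In setting (II), these statements hold up to $O(\omega(\delta))$.

Comparing (6) with (1) gives $x_g=\Gamma_g(y_g)$. In setting (I), every limit therefore solves (2). By Proposition 4.4, this proves existence, uniqueness and convergence on bounded time intervals.

#### 4.2.3 The end of the epidemic

Let $F_\gamma(t)$ be the expected number of future transmissions in group $\gamma$, given its present state, if it receives no further import. This quantity is bounded, and vanishes if the group has no infective. Let $N_g$ count transmissions of type $g$, and let $\Lambda_g$ be its compensator. Write $N=\sum_gN_g$ and $\Lambda=\sum_g\Lambda_g$.

In the absence of imports, $F_\gamma$ plus the number of transmissions in $\gamma$ is a martingale. Let $B^n_{gh}(t)$ be the expected change in $\sum_{\gamma\text{ of type }g}F_\gamma$ caused by the imports which follow a transmission of type $h$ at time $t$. For a row vector $u\ge0$, put $W=\sum_\gamma u_{g(\gamma)}F_\gamma$. Then

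$$W(t)=W(0)+\sum_h\int_0^t(uB^n-u)_h\,d\Lambda_h+\mathcal M(t),\tag{7}$$

where $\mathcal M$ is a martingale whose jump at the infection of $v$ is $O(|d_v|)$.

An import into a group with $s$ free slots and no infective raises $F_\gamma$ by $f_g(s)$ on average. Suppose that all $\ell_g\ge cn$ and that $\sum_{v\text{ susceptible}}|d_v|^2\le Cn$. If $\iota n$ groups contain an infective, then

$$B^n_{gh}=\frac{\sum_{v\text{ susceptible}}d_{v,h}(d_{v,g}-\mathbf 1_{g=h})}{\ell_h}\cdot\frac{\sum_{\gamma\text{ of type }g}s_\gamma f_g(s_\gamma)}{\ell_g}+O(\iota)+o(1).\tag{8}$$

We first check that the squared degrees of susceptibles are uniformly integrable. Since $1-d/\ell\le(1-1/\ell)^d$, the process

$$\mathbf 1_{\{v\text{ susceptible}\}}\prod_g(1-x^n_g)^{-d_{v,g}}$$

is a supermartingale. As all $x_g(1)$ are positive, the sum of $|d_v|^3$ over individuals susceptible at time $1$ is $O_{\mathbb P}(n)$.

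By Step 1 above and (6), the main term of (8) at a fixed time $t\ge1$ converges to

$$B_{gh}(t)=\frac{\mu_g(1-y_g(t))}{\mu_h(1-y_h(t))}\,M_{gh}(t).$$

This matrix is similar to $M(t)$. By Proposition 4.5, we may choose $u>0$ with $(uB(\infty)-u)_h=-2$ for all $h$.

Take $\delta$ small and then $t_0$ large. With probability arbitrarily close to one for large $n$, (8) shows that $(uB^n-u)_h\le-1$ from time $t_0$ until $\delta n$ further infections have occurred. On that interval, $W+N$ is a supermartingale. The conditional probability of $\delta n$ further infections is thus at most

$$\frac{W(t_0)}{\delta n}\le\frac{C|a(t_0)|+o_{\mathbb P}(1)}{\delta},$$

which is arbitrarily small for large $t_0$. Since $S^n$ is monotone, Theorem 3.1 follows. ∎

### 4.3 Proof of Theorem 3.3

Let $\mathcal A=\{g:\lambda_g(1)>0\}$. The rows of $M^0$ outside $\mathcal A$ vanish. If $R_0>0$, Assumption 3.2 makes its $\mathcal A\times\mathcal A$ block irreducible. The eigenvalue $R_0$ is then simple, its right eigenvector is positive exactly on $\mathcal A$, and its left eigenvector is positive. The same holds for any nonnegative matrix with the same zero pattern.

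#### 4.3.1 Uniqueness of the solution on the whole time axis

Let $K_g(dt)$ be $m_g-1$ times the defective law of the first hit of slot $0$ after a single import at time $0$. It has a density, and its mass is $f_g(m_g)$. Put

$$\mathbf K_{gh}=K_g\,G_{gh}(1)/\mu_g,\qquad\widehat{\mathbf K}(s)=\int e^{-st}\,\mathbf K(dt).$$

There is a unique $\alpha>0$ with $\rho(\widehat{\mathbf K}(\alpha))=1$. Let $u$ and $v$ be the associated left and right eigenvectors.

**Proposition 4.7.** *For $\varepsilon=0$, any two nonzero solutions of (2) are translates of each other, and all their coordinates are positive.*

*Proof.* **Step 1: linearization.** Write $dx=\mathbf K*dx+r$. We claim that for any two solutions, including the zero solution,

$$\|r-\tilde r\|_t\le C\big(|x(t)|+|\tilde x(t)|\big)^\kappa\,\|dx-d\tilde x\|_t.\tag{9}$$

Both maps in (2) send $J$ independent input times to an output time, and the output up to time $t$ depends only on the inputs up to $t$. For $\Gamma_g$, we have $J=m_g-1$. For the second map, the output is the minimum of the inputs, whose numbers have generating function $G_g/\mu_g$, so that $\mathbb E J^{1+\kappa}<\infty$.

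The linear part of each map is the sum of the responses to each input alone. Change the input laws one at a time. Each change has the same effect as in the linear part, unless another input occurs by time $t$. This has probability at most $\min\{1,CJ(|x(t)|+|\tilde x(t)|)\}$. Summing over the inputs, averaging over $J$ and composing the two maps gives (9).

**Step 2: decay.** For small $\eta>0$, let $\mathbf K_\eta$ be the restriction of $(1-\eta)\mathbf K$ to $[\eta,1/\eta]$. Define $\alpha_\eta$ and $v_\eta$ from $\mathbf K_\eta$ as above. Then $\alpha_\eta\to\alpha$ as $\eta\to0$, and we fix $\eta$ such that $\alpha':=(1+\kappa)\alpha_\eta>\alpha$.

Keeping only the events with a single input shows that $x\ge\mathbf K_\eta*x$ on some half-line $(-\infty,t_1]$. For $s<t_1-1/\eta$, monotonicity gives

$$x(t)\ge c\,\min_{g\in\mathcal A}x_g(s)\;e^{\alpha_\eta(t-s)}v_\eta\qquad\text{on }[s,s+1/\eta].$$

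The convolution inequality extends this to $[s,t_1]$, in steps of length $\eta$. It also gives $\min_{g\in\mathcal A}x_g(s)\ge c|x(s-1/\eta)|$. Hence $|x(t)|\le Ce^{\alpha_\eta t}$, and $\|r\|_t\le Ce^{\alpha't}$ by (9).

**Step 3: leading term.** Since $\rho(\widehat{\mathbf K}(\alpha'))<1$, the series $q=\sum_{j\ge0}\mathbf K^{*j}*r$ converges, with $\|q\|_t\le Ce^{\alpha't}$. The function $H(t)=x(t)-q((-\infty,t])$ satisfies $H=\mathbf K*H$ and $H\ge-Ce^{\alpha't}$. Iterating the equation gives $H\ge0$.

Put $\xi(t)=e^{-\alpha t}H(t)$ and $\mathbf K^\alpha(dt)=e^{-\alpha t}\mathbf K(dt)$, so that $\xi=\mathbf K^\alpha*\xi$. The quantity

$$\int_0^\infty u\,\mathbf K^\alpha((s,\infty))\,\xi(t-s)\,ds$$

is finite by Step 2, and its derivative in $t$ is $u\xi-u\,\mathbf K^\alpha*\xi=0$. As $\xi\ge0$, the integrals of $\xi$ over unit intervals are bounded. In particular, $\xi$ is a tempered distribution.

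The matrix $I-\widehat{\mathbf K}(\alpha+i\omega)$ is smooth in $\omega\in\mathbb R$. It is invertible for $\omega\neq0$, because the $K_g$ have densities. The Fourier transform of $\xi$ is therefore supported at $0$. Thus $\xi$ is a polynomial, hence a constant, and $H(t)=c_xe^{\alpha t}v$ for some $c_x\ge0$.

**Step 4: conclusion.** If $c_x=c_{\tilde x}$, then $dx-d\tilde x=\sum_j\mathbf K^{*j}*(r-\tilde r)$. By (9), the finite quantity $V=\sup_{t\le t_0}e^{-\alpha't}\|dx-d\tilde x\|_t$ satisfies

$$V\le C\big(|x(t_0)|+|\tilde x(t_0)|\big)^\kappa\,V.$$

So $x=\tilde x$ on $(-\infty,t_0]$ for $t_0$ sufficiently negative. In particular, if $c_x=0$ then $x$ vanishes near $-\infty$, and hence everywhere, since $|x'|\le C|x|$.

For a nonzero solution we thus have $c_x>0$, so $x_g>0$ for $g\in\mathcal A$. All $y_g$ are then positive. All imports of a test group can therefore occur in a short interval before any given time, so all $x_g$ are positive.

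Finally, two nonzero solutions have the same constant $c_x$ after a translation, and then agree up to some $t_0$. After $t_0$ the derivatives of $G$ along both solutions are bounded, and the Gronwall argument of Proposition 4.4 applies. ∎

#### 4.3.2 The beginning of the epidemic

Let $B^0_{gh}=\mu_gM^0_{gh}/\mu_h$. In (7), take for $u$ the left Perron vector of the $\mathcal A\times\mathcal A$ block of $B^0$, extended by zero. All coordinates of $uB^0-u$ are positive. By (8) and Assumption 3.2, there are $\delta_0,c_0>0$ such that $(uB^n-u)_h\ge2c_0$ before $\sigma_n(\delta_0)$, for all $h$ and large $n$.

Until then, the jumps of $\mathcal M$ have bounded conditional moments of order $1+\kappa$. By the Burkholder–Davis–Gundy inequality,

$$\mathbb E\sup\big\{|\mathcal M(t)|^{1+\kappa}:\ t\le\sigma_n(\delta_0),\ \Lambda(t)\le k\big\}\le Ck,$$

and the same holds for $N-\Lambda$. Apply this with $k=2^jK$, $j\ge1$. Outside an event of probability $CK^{-\kappa}$,

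$$W\ge c_0\Lambda\quad\text{and}\quad|N-\Lambda|\le\Lambda/2\qquad\text{whenever }\Lambda\ge K\text{ and }t\le\sigma_n(\delta_0).$$

Every group contributing to $W$ has a free slot, an infective and a type in $\mathcal A$. Hence $\Lambda'\ge cW$. Once $\Lambda$ reaches $K$, it therefore grows exponentially until $\sigma_n(\delta_0)$, which is finite. On the other hand, the probability that $N$ exceeds $K^2$ while $\Lambda\le K$ is at most $1/K$. We draw two conclusions.

- Except with probability $O(K^{-\kappa})$, either at most $K^2$ transmissions occur, or $\sigma_n(\delta_0)<\infty$.
- For each $\delta<\delta_0$ there is $T(\delta)$ such that $\sigma_n(\delta_0)-\sigma_n(\delta)\le T(\delta)$ with high probability on $\{\sigma_n(\delta)<\infty\}$.

In part 3 of the theorem, $W(0)\to\infty$ in probability. By (7), with high probability $W$ does not vanish while $\Lambda\le K$. Thus $\sigma_n(\delta_0)<\infty$ with high probability.

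Now shift time by $\sigma_n(\delta_0)$, on the event that it is finite. Apply Proposition 4.6 in setting (II), and let $\delta\to0$. The second conclusion shows that the shifted processes are tight on compact subsets of $\mathbb R$, and that every limit has $x(-\infty)=0$. The errors $O(\omega(\delta))$ disappear, so every limit solves (2) and satisfies (6). It is nonzero, because $G(1-x(0))=1-\delta_0$. With Proposition 4.7, this proves part 1.

We may choose $\delta_0$ outside the countable set of values which $1-G(1-x(\cdot))$ takes on an interval. The limit is then deterministic. Section 4.2.3 applies from the stopping time $\sigma_n(\delta_0)+t_0$, with uniform integrability now provided by Assumption 3.2. Hence $Z_n/n\to z(\vartheta,0)$ on $\{\sigma_n(\delta_0)<\infty\}$, which proves parts 2 and 3. ∎

### 4.4 Proof of Theorem 3.4

It suffices to treat sequences with $\varepsilon_j>0$. Indeed, this case gives $z(\vartheta_j,0)=\lim_{\varepsilon\downarrow0}z(\vartheta_j,\varepsilon)$ for each large $j$, so a zero value of $\varepsilon_j$ can be replaced by a small positive one.

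#### 4.4.1 The cases $\varepsilon>0$ and $R_0>1$

By Theorem 3.1, we can choose for each $j$ a finite population of size $n_j\ge j/\varepsilon_j$ whose final fraction is within $1/j$ of $z(\vartheta_j,\varepsilon_j)$ with probability at least $1/2$. Its degree law can be taken so close to $\pi_j$ that the parameters still converge to $\vartheta$, and still satisfy Assumption 3.2 if $\varepsilon=0$. Along this sequence, the final fraction converges in probability to $z(\vartheta,\varepsilon)$, by Theorem 3.1 or Theorem 3.3. The claim follows.

#### 4.4.2 The case $\varepsilon=0$ and $R_0\le1$

We must show that $x(\infty)\to0$, where the index $j$ is omitted. Otherwise, along a subsequence and for every small $\delta$, there is a first time $t_\delta$ with $|x(t_\delta)|=\delta$. Below, $o(1)$ refers to $j\to\infty$ at fixed $\delta$, constants do not depend on $j$ or $\delta$, and $M^0$ refers to the limit $\vartheta$.

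Choose $u>0$ with $u(I-M^0)=(1,\dots,1)$ if $R_0<1$, and with $uM^0=u$ if $R_0=1$. Since $w(0)=o(1)$, (4) gives, for $t\le t_\delta$,

$$uw(t)+\int_0^tu\,(I-M(s))\,x'(s)\,ds\le C\mathcal J+o(1),\qquad\mathcal J=\int_0^{t_\delta}|a|\,|y'|\,ds.\tag{10}$$

The term $\mathcal J$ measures reinforcement, and the integral on the left measures the depletion of susceptibles.

**Step 1: reinforcement is negligible compared to $\delta^2$.** On $[0,\infty)$, the increments of $y$ are bounded by a constant times those of $x$. Thus $|a|\le|y|\le C\delta+o(1)$ up to $t_\delta$, and $\mathcal J\le C\delta^2+o(1)$. As $M(s)\le M^0+o(1)$, (10) yields

$$|w|\le C\delta^2+o(1)\qquad\text{on }[0,t_\delta].$$

A first hit during $(t,t+h]$ either was pending at time $t$ or follows an import in that interval. Therefore

$$x_g(t+h)-x_g(t)\le w_g(t)+Ch\,\big(y_g(t+h)-y_g(t)\big).$$

For a small fixed $h$, this gives $|x(t+h)-x(t)|\le2|w(t)|$. Hence $|y(t)-y(t-T)|\le C_T\delta^2+o(1)$ for every fixed $T$ and all $t\le t_\delta$. Splitting the integral which defines $a$ at time $t-T$, we get

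$$\limsup_j\mathcal J\le C_T\,\delta^3+C\delta^2\,\mathbb P(\Sigma\ge T),$$

where $\Sigma$ is a sum of $\max_gm_g$ periods of law $\nu$. Letting $\delta\to0$ and then $T\to\infty$,

$$\lim_{\delta\to0}\ \delta^{-2}\limsup_j\mathcal J=0.\tag{11}$$

If $R_0<1$, the integral on the left of (10) at $t=t_\delta$ is at least $\delta-o(1)$, which contradicts (11). We now assume $R_0=1$.

**Step 2: depletion is at least of order $\delta^2$.** By (3) and Assumption 3.2, $M(s)=M^0+O(\delta^\kappa)+o(1)$ on $[0,t_\delta]$. Integrating (4) gives $(I-M^0)x(t)=O(\delta^{1+\kappa})+o(1)$. Hence

$$x(t)=|x(t)|\,v+O(\delta^{1+\kappa})+o(1),$$

where $v$ is the right Perron vector of $M^0$ with $|v|=1$. On $[t_{\delta/2},t_\delta]$, each $x_g$ with $g\in\mathcal A$ is therefore at least $c\delta$, and increases by at least $c\delta$.

We claim that, on this interval, some entry with $g,h\in\mathcal A$ satisfies

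$$M_{gh}(t)\le M^0_{gh}-c\delta+o(1).\tag{12}$$

There are three cases.

- Suppose that $\mathbb P(\sum_{g\in\mathcal A}D_g\ge3)>0$. Then there are $g,h,l\in\mathcal A$ with $G_{gh}(1-x)\le G_{gh}(1)-cx_l$, and (12) follows.
- Suppose that $m_g\ge3$ for some $g\in\mathcal A$. The probability that slot $0$ is hit by time $t$, and that slot $2$ is the only one imported by then, is at least $(x_g-Cy_g^2)/(m_g-1)$. Thus $\mathbb P(E_t)\le1-c\delta+o(1)$. By (3), (12) holds for any $h\in\mathcal A$ with $M^0_{gh}>0$.
- Otherwise, each row sum of the $\mathcal A\times\mathcal A$ block of $M^0$ is at most $f_g(2)<1$. This is excluded by $R_0=1$.

Since $u(I-M)=u(M^0-M)$, (12) shows that the integral on the left of (10) at $t=t_\delta$ is at least $c\delta^2-o(1)$. As $w\ge0$, this contradicts (11). ∎

## Discussion

On random hypergraphs with given degrees, reinforcement between simultaneous infectives does not by itself produce a discontinuous *SIR* transition. The proof uses recovery in an essential way, but requires no moment of the infectious period. It also uses the permanent loss of susceptibles, so it does not bear on the discontinuous transitions found for *SIS* dynamics.

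The result is compatible with very steep curves, as the following heuristic suggests. Near the threshold, with reinforcement of strength $b$, the prevalence $i$ and the cumulative incidence $x$ roughly satisfy $di/dx=(R_0-1)-x+bi$. Nearby solutions separate like $e^{bx}$, so for large $b$ the final size can rise within a very narrow range of parameters. We have not tried to prove a modulus of continuity.

Several questions remain open. The exponent $5/2$ in Proposition 3.5 is also critical in the mean-field theory of the *SIS* model on scale-free 3-uniform hypergraphs [11], and we do not know exactly which heavy-tailed degree laws allow a jump at $\varepsilon=0$. Lemma 4.2 uses both the symmetry between members of a group and the monotonicity of the rates. Groups with internal structure, and reinforcement across different groups, would require further arguments.

## Appendix. Proof of Proposition 3.5

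In the test group, slots $1$ and $2$ can only be infected by import. Let $P$ be the probability that slot $1$ is infectious. Let $Q$ be the probability that both are infectious and slot $0$ has not been hit. With $\xi=\sqrt x$, system (2) becomes

$$y=1-(1-\varepsilon)e^{-3\xi},\qquad P'=y'-P,\qquad Q'=2Py'-(2+\beta)Q,\qquad x'=\beta Q,$$

with $P(0)=\varepsilon$, $Q(0)=\varepsilon^2$ and $x(0)=0$. Note that $y\le\varepsilon+3\xi$. For $t>0$, put $r=\xi'/\xi=\beta Q/(2x)$ and $V=P/(3\xi)$. Then

$$V'=(1-y-V)\,r-V,\qquad\frac{r'}r=9\beta(1-y)V-2-\beta-2r.\tag{13}$$

**The case $\beta<9/8$.** We have $x'\le\beta y^2\le2\beta(\varepsilon^2+9x)$ and $Q(t)\ge\varepsilon^2e^{-(2+\beta)t}$. Hence $c\varepsilon^2\le x(1)\le C\varepsilon^2$, and $r(1),V(1)\le C$ uniformly in $\varepsilon$.

Define $\phi\ge0$ by $\phi(0)=0$ and $\phi'(V)=\min\{9\beta,\,2/(1-V)_+\}$. By (13),

$$\big(\log r+\phi(V)\big)'\le(9\beta-\phi'(V))V-2-\beta\le(3\sqrt\beta-\sqrt2)_+^2-2-\beta .$$

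The last expression is negative for $\beta<9/8$. Thus $r(t)\le Ce^{-ct}$ for $t\ge1$. It follows that $\xi(\infty)\le C\xi(1)\le C\varepsilon$, and $z\to0$.

**The case $9/8<\beta\le5/4$.** Choose $V_0\in(1/2,5/9)$ with $9\beta V_0>\beta+9/2$. We claim that, for small $\varepsilon$ and as long as $\xi\le1/180$,

$$r>\tfrac54-45\xi,\qquad V>V_0-10\xi .$$

Both inequalities hold near $t=0$, where $r$ and $V$ tend to infinity. At a first time of equality we would have $r\ge1$. If $V=V_0-10\xi$ at that time, (13) gives

$$(V+10\xi)'\ge\Big[\tfrac54(1-\varepsilon-V_0)-V_0\Big]+\Big(27-\tfrac{45}2\Big)\xi>0 .$$

If instead $r=\frac54-45\xi$, it gives

$$\frac{(r+45\xi)'}{r}\ge\Big[9\beta(1-\varepsilon)V_0-\beta-\tfrac92\Big]+\big(135-9\beta(3V_0+10)\big)\xi>0 .$$

Both are impossible at a first time of equality, which proves the claim. Hence $\xi'\ge\xi$ until $\xi$ reaches $1/180$. Since $D\ge1$, we conclude that $z\ge x(\infty)\ge180^{-2}$. ∎
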